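\documentclass[10pt,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent Proof:}{$\hfill\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\begin{document}
\title{Condition numbers and least square exponents of scale free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the condition number of the least square matrix built from the degrees that actually occur in a scale free network. For linear preferential attachment graphs, and for independent power law degrees, we obtain an explicit formula with a vanishing error and Gaussian fluctuations. We also prove that the fitted exponent converges to an explicit number which is always smaller than the true one; for the Barab\'asi--Albert model it lies between $2.34$ and $2.38$, instead of $3$. This bias is not caused by ill conditioning, and it can be corrected. The results follow from a central limit theorem for nonlinear functions of the degree counts, which also shows that the number of distinct degrees is asymptotically normal, as Krapivsky and Redner observed in simulations.
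\end{abstract}
\maketitle

\section{Introduction}

Power laws have been reported for the degrees of many technological, biological and social networks, and preferential attachment \cite{AB} is the standard mechanism proposed to explain them. The exponent is often read from a least square line through the log-log plot of the histogram. This practice has been criticized \cite{GMY}, \cite{Ba}, \cite{CSN}, and its error has been traced to the sparse tail of the histogram \cite{Mi}, \cite{ZWZ}. In the experiment of \cite{GMY}, data with exponent $2.5$ gave a mean fitted exponent of $1.59$.

Acosta, Gra\~na and Pinasco \cite{AGP} proposed ill conditioning as the explanation. They proved that the condition number of the least square matrix is asymptotic to $\ln^4 n$ when every degree between $1$ and the maximum degree $n$ is present, and they studied preferential attachment graphs by simulation. However, in a network with $N$ nodes and exponent $\gamma$ most of those degrees are absent: $n$ is of order $N^{1/(\gamma-1)}$, and the number of distinct degrees is only of order $N^{1/\gamma}$ \cite{KR}.

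In this work we treat the random matrix of the network itself. We find its condition number up to an error that tends to zero, together with its fluctuations. The leading term is
$$
\frac{(1-1/\gamma)^4}{1+\gamma^{-2}\psi'(1-1/\gamma)}\,\ln^4 n ,
$$
where $\psi$ is the digamma function. Moreover, a condition number only bounds an error, and we compute the error itself: the fitted exponent converges to an explicit $\beta(\gamma)<\gamma$. We are not aware of an earlier determination of this limit. If only the degrees in $[cn,n]$ are used, as in the simulations of \cite{AGP}, we show that with high probability the fitted exponent is zero or undefined.

The proofs require the joint behavior of the degree counts in the range where they are of order one. For independent degrees this is an occupancy problem, and we use the Poissonization method of Karlin \cite{Ka}, \cite{GHP}. For preferential attachment, the counts are known to be asymptotically normal at fixed degrees \cite{RS}, \cite{BB}, and concentrated up to degree $(N/\ln N)^{1/3}$ in the Barab\'asi--Albert tree \cite{BL}, just short of that range. Recently Wang \cite{W} obtained Gaussian limits for tail counts and for Hill type estimators. Those limits concern sums over nodes of a function of the degree, which do not detect whether a given degree is present.

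Our results also answer a question of Krapivsky and Redner \cite{KR}. They derived the mean number of distinct degrees by assuming independent Poisson counts, observed Gaussian fluctuations numerically, and left open a justification of both. We prove both statements, and we find that the independence assumption gives the right mean but too large a variance.

\section{Main Results}

\subsection{Condition Number}

Consider a network with degrees $D_1,\dots,D_N$, let $n=\max_j D_j$, and let $h_k$ be the number of nodes of degree $k$. The least square line is fitted to the points $(\ln k,\ln h_k)$ with $h_k\ge1$, and we call $\hat\gamma$ its slope with the sign changed. Let $S$ be the number of these points, and let $\ell$ and $v$ be the mean and the variance of their abscissas. The least square matrix is
$$
A=\sum_{k:\,h_k\ge1}\begin{pmatrix}1&\ln k\\ \ln k&\ln^2k\end{pmatrix}
=S\begin{pmatrix}1&\ell\\ \ell&\ell^2+v\end{pmatrix}.
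$$
Its condition number in the $2$-norm is $\cond(A)=\lambda_{max}/\lambda_{min}$. Writing $\Theta(y)=y+y^{-1}+2$, we have
\begin{equation}\label{cond}
\Theta(\cond(A))=\frac{(\operatorname{tr}A)^2}{\det A}=\frac{(1+v+\ell^2)^2}{v}.
\end{equation}

\subsection{Scale Free Networks}

We consider two models.

\medskip
\noindent{\bf (I)} The degrees are independent positive integers with common law $p_k=Rk^{-\gamma}(1+O(1/k))$, where $R>0$ and $\gamma>1$. This includes the experiment of \cite{GMY}.

\medskip
\noindent{\bf (PA)} Fix an integer $m\ge1$ and $\delta>-m$. Nodes $1$ and $2$ are joined by $m$ links. Each later node sends $m$ links to older nodes, one at a time, and each endpoint is chosen with probability proportional to its weight, defined as its current degree plus $\delta$. We put
$$
\gamma=3+\frac\delta m,\qquad a=m+\delta,\qquad \omega=2m+\delta,\qquad
R=\frac{(\gamma-1)\Gamma(a+\gamma-1)}{\Gamma(a)}.
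$$
The Barab\'asi--Albert graphs simulated in \cite{AGP} correspond to $m=1$ and $\delta=0$, so that $\gamma=3$ and $R=4$.

\medskip
In both models we write
$$
\alpha=\frac1\gamma,\qquad\theta=\frac1{\gamma-1},\qquad K=(RN)^{1/\gamma}.
$$
Thus $K$ is the degree at which the expected count is about one. All limits are taken as $N\to\infty$. The symbol $\Rightarrow$ denotes convergence in distribution, $\|\cdot\|_r$ is the $L^r$ norm, and the constants $C$ do not depend on $N$ or on the indices $i,j,k$.

For (PA) we reveal the degrees from the youngest node to the oldest. Let $\F_j=\sigma(D_{j+1},\dots,D_N)$ and
$$
W_j=\sum_{i\le j}(D_i+\delta),\qquad w_j=\E W_j,\qquad Z_j=\frac{W_j}{w_j}.
$$
Since $W_N=\omega N-2m$ is not random, $W_j$ is $\F_j$-measurable. Put $\zeta_1=0$ and, for $j\ge2$,
$$
\zeta_j=Z_{j-1}-Z_j,\qquad b_j=\omega(j-1)-m,\qquad M_j=W_j-a-b_j .
$$
The next lemma is a form of the known P\'olya urn representation of the model \cite{BBCS}, \cite{PRR}.

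\begin{lemma}\label{urn}
For $j\ge2$, given $\F_j$, the variable $D_j-m$ is binomial with $M_j$ trials and a random success probability $B_j$ of law $\mathrm{Beta}(a,b_j)$, and
\begin{equation}\label{zeta}
\zeta_j=-\big(D_j-\E[D_j|\F_j]\big)/w_{j-1}.
\end{equation}
For $j\ge1$ and every integer $r\ge1$,
$$
w_j=\omega j\Big(\frac Nj\Big)^{\theta}\big(1+O(1/j)\big),\quad
\|D_j\|_r\le C_r\Big(\frac Nj\Big)^{\theta},\quad
\|\zeta_j\|_r\le\frac{C_r}j,\quad
\E(Z_j-1)^2\le C\Big(\frac1j-\frac1N\Big).
$$
\end{lemma}

\begin{proof}
For each link sent by the nodes $j+1,\dots,N$, record its endpoint if it is larger than $j$, and a star otherwise. The record determines $D_{j+1},\dots,D_N$ and contains $M_j$ stars. The law of the next symbol depends on the nodes $1,\dots,j$ only through their total weight, which the previous symbols determine. Hence, given the record, the starred links are divided between node $j$ and the set $\{1,\dots,j-1\}$ by a P\'olya urn with initial weights $a$ and $b_j$. This gives the conditional law.

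Write $y^{(r)}=y(y+1)\cdots(y+r-1)$. In a P\'olya urn, if $y$ is the weight of one color and $t$ is the total weight, then $y^{(r)}/t^{(r)}$ is a martingale. Therefore
$$
\E[(D_j+\delta)^{(r)}|\F_j]=\frac{a^{(r)}\,W_j^{(r)}}{(a+b_j)^{(r)}},\qquad
\E[W_{j-1}^{(r)}|\F_j]=\frac{b_j^{(r)}\,W_j^{(r)}}{(a+b_j)^{(r)}}.
$$
The case $r=1$ gives (\ref{zeta}) and $w_{j-1}/w_j=b_j/(a+b_j)=1-(1-\theta)/j+O(j^{-2})$. This yields the formula for $w_j$, and shows that $w_j$ is uniformly comparable to $j(N/j)^\theta$.

Next, $b_j^{(r)}/(a+b_j)^{(r)}=(b_j/(a+b_j))^r(1+O(j^{-2}))$, so $\E W_j^{(r)}\le C_rw_j^r$. The bounds for $D_j$ and $\zeta_j$ follow (note that $D_1+\delta=W_1$). Finally, $Z_j-1=\sum_{i>j}\zeta_i$ is a sum of martingale differences.
\end{proof}

Taking $r>\gamma-1$ in the lemma we obtain, for $\epsilon>0$ and $0\le J<N$,
\begin{equation}\label{late}
\PP\Big(\max_{j>J}D_j\ge\epsilon N^\theta\Big)\le C\epsilon^{-r}\sum_{j>J}j^{-r\theta}.
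\end{equation}
Also, $n+\delta\ge W_J/J$ and $\PP(Z_J<1/2)\le C/J$ for $J\ge1$. We recover the known fact \cite{Mo} that $n/N^\theta$ and $N^\theta/n$ are bounded in probability. In model (I) this is elementary.

\subsection{Theoretical Results}

All the sums that enter the least square fit have the form
$$
F(\phi)=\sum_{k\ge1}\phi(k/K,h_k),
$$
where $\phi(x,h)$ belongs to the space $\mathcal V$ spanned by $(\ln x)^i\one_{h\ge1}$ for $i=0,1,2$ and $(\ln x)^i\ln^+h$ for $i=0,1$. Here $\ln^+h=\ln\max(h,1)$.

Let $\Pi_x$ be a Poisson variable of mean $x^{-\gamma}$, let $\nabla\phi(x,h)=\phi(x,h+1)-\phi(x,h)$, and define
$$
I(\phi)=\int_0^\infty\E\phi(x,\Pi_x)\,dx,\qquad g(x)=\E\nabla\phi(x,\Pi_x).
$$
For (PA), let $G$ be a Gamma variable of shape $a$ and scale $1$, and put $X_s=G(Rs)^{-\theta}$ and $\bar g(s)=\E g(X_s)$ for $s>0$. The following result is proved in Section \ref{sec:proof}.

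\begin{theorem}\label{th:counts}
For every nonzero $\phi\in\mathcal V$,
$$
\frac{F(\phi)-K\,I(\phi)}{\sqrt K}\Rightarrow\mathcal N(0,V(\phi)),\qquad 0<V(\phi)<\infty .
$$
In model (I), $V(\phi)=\int_0^\infty\Var\phi(x,\Pi_x)\,dx$. In model (PA),
\begin{equation}\label{V}
V(\phi)=\int_0^\infty\Var\phi(x,\Pi_x)\,dx-\Big(1+\frac1m\Big)\int_0^\infty\bar g(s)^2\,ds .
\end{equation}
\end{theorem}

The factor $1+1/m$ already appears in the covariance of the tail counts found by Wang \cite{W}.

To compute $I(\phi)$, we substitute $\lambda=x^{-\gamma}$ and integrate by parts. For integers $i\ge0$ and $z$ near $0$ this gives
\begin{equation}\label{mellin}
\int_0^\infty x^z\,\PP(\Pi_x>i)\,dx=\frac{\Gamma(1-\alpha-\alpha z)}{1+z}\,T_i(\alpha+\alpha z),
\qquad T_i(\alpha)=\prod_{l=1}^i\Big(1-\frac\alpha l\Big).
\end{equation}
In particular, the choice $\phi=\one_{h\ge1}$ shows that in (PA) the number of distinct degrees satisfies
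$$
\frac{S-\Gamma(1-\alpha)K}{\sqrt K}\Rightarrow
\mathcal N\Big(0,\ (2^\alpha-1)\Gamma(1-\alpha)-\Big(1+\frac1m\Big)\int_0^\infty\big(\E e^{-X_s^{-\gamma}}\big)^2ds\Big).
$$
This proves the growth law and the Gaussian shape found in \cite{KR}.

We now turn to the condition number. Let
$$
\mu=-1-\alpha\psi(1-\alpha),\qquad\sigma^2=1+\alpha^2\psi'(1-\alpha),\qquad\ell_N=\ln K+\mu,
$$
and define $\kappa_N>1$ by $\Theta(\kappa_N)=(1+\sigma^2+\ell_N^2)^2/\sigma^2$.

\begin{theorem}\label{th:cond}
Let $\phi_1=((\ln x-\mu)^2-\sigma^2)\one_{h\ge1}$. In both models,
$$
\sqrt K\Big(\frac{\cond(A)}{\kappa_N}-1\Big)\Rightarrow\mathcal N\Big(0,\frac{V(\phi_1)}{\sigma^4\,\Gamma(1-\alpha)^2}\Big).
$$
In particular, in probability,
$$
\cond(A)-\frac{(1+\sigma^2+\ell_N^2)^2}{\sigma^2}\to-2,\qquad
\frac{\cond(A)}{\ln^4n}\to\frac{(1-\alpha)^4}{\sigma^2}.
$$
\end{theorem}

\begin{proof}
By (\ref{mellin}), $\nu(dx,h)=\PP(\Pi_x=h)\,dx/\Gamma(1-\alpha)$ is a probability measure on $x>0$, $h\ge1$. Differentiating the logarithm of (\ref{mellin}) with $i=0$, we see that under $\nu$ the variable $\ln x$ has mean $\mu$ and variance $\sigma^2$. Hence $I(\phi_1)=0$, and Theorem \ref{th:counts} gives
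$$
S/K\to\Gamma(1-\alpha),\qquad\ell-\ell_N=O_P(K^{-1/2}),\qquad
v-\sigma^2=\frac{F(\phi_1)}S-(\ell-\ell_N)^2=O_P(K^{-1/2}).
$$
Since $\ell_N\to\infty$, formula (\ref{cond}) implies
$$
\ln\Theta(\cond(A))-\ln\Theta(\kappa_N)=-\frac{F(\phi_1)}{\sigma^2S}+o_P(K^{-1/2}).
$$
The derivative of $\ln\Theta(y)$ with respect to $\ln y$ tends to $1$ as $y\to\infty$, and the first claim follows. The other two hold because $\kappa_N\sim\alpha^4\ln^4N/\sigma^2$ and $\ln n/\ln N\to\theta$ in probability.
\end{proof}

Our next result gives the error of the fit. Let $U_i=-T_i'(\alpha)=T_i(\alpha)\sum_{l=1}^i(l-\alpha)^{-1}$ and
$$
\beta=\beta(\gamma)=\frac\alpha{\sigma^2}\sum_{i\ge1}U_i\ln\Big(1+\frac1i\Big),\qquad
\bar y=\sum_{i\ge1}T_i(\alpha)\ln\Big(1+\frac1i\Big).
$$

\begin{theorem}\label{th:exp}
Let $\phi_0=(\ln^+h-\bar y+\beta(\ln x-\mu))\one_{h\ge1}$ and $\phi_2=(\ln x-\mu)\phi_0$. In both models,
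$$
\sqrt K\,\big(\hat\gamma-\beta(\gamma)\big)\Rightarrow\mathcal N\Big(0,\frac{V(\phi_2)}{\sigma^4\,\Gamma(1-\alpha)^2}\Big).
$$
For every $\gamma>1$,
\begin{equation}\label{bounds}
\frac{1+(2\ln2-1)\,\alpha^2\psi'(1+\alpha)}{1+\alpha^2\psi'(1-\alpha)}
\le\frac{\beta(\gamma)}\gamma\le
\frac{1+\frac12\,\alpha^2\psi'(1+\alpha)}{1+\alpha^2\psi'(1-\alpha)}<1 .
\end{equation}
Moreover, $\beta$ maps $(1,\infty)$ onto $(0,\infty)$ with positive derivative. Hence $\beta^{-1}(\hat\gamma)$ is a consistent estimator of $\gamma$, asymptotically normal at rate $N^{-1/(2\gamma)}$.
\end{theorem}

\begin{proof}
By (\ref{mellin}), $\E_\nu[x^z\one_{h>i}]=\E_\nu[x^z]\,T_i(\alpha+\alpha z)$. Differentiating at $z=0$, we get $\operatorname{Cov}_\nu(\ln x,\one_{h>i})=-\alpha U_i$. Since $\ln h=\sum_{i\ge1}\ln(1+1/i)\one_{h>i}$, it follows that
$$
\E_\nu\ln h=\bar y,\qquad\operatorname{Cov}_\nu(\ln x,\ln h)=-\beta\sigma^2 .
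$$
Thus $I(\phi_0)=I(\phi_2)=0$. The formula for the least square slope reads
$$
\beta-\hat\gamma=\frac{F(\phi_2)-(\ell-\ell_N)F(\phi_0)}{Sv}.
$$
The second term of the numerator is $O_P(1)$, so the limit law follows from Theorem \ref{th:counts}.

From $\sum_{i\ge0}T_i(\alpha)z^i=(1-z)^{\alpha-1}$ we obtain by integration
$$
\sum_{i\ge1}\frac{T_i(\alpha)}{i+1}=\frac1\alpha-1,\qquad
\sum_{i\ge1}\frac{T_i(\alpha)}i=\psi(1)-\psi(\alpha).
$$
These series can be differentiated term by term, because $U_i=O(i^{-\alpha}\ln(i+1))$ locally uniformly in $\alpha$. We get
$$
\sum_{i\ge1}\frac{U_i}{i+1}=\frac1{\alpha^2},\qquad
\sum_{i\ge1}\frac{U_i}{i(i+1)}=\psi'(\alpha)-\frac1{\alpha^2}=\psi'(1+\alpha).
$$
Now $\ln(1+1/i)=1/(i+1)+\vartheta_i/(i(i+1))$, where $\vartheta_i=\int_0^1i(1-t)(i+t)^{-1}dt$ increases from $2\ln2-1$ to $1/2$. Therefore
$$
\frac{\beta(\gamma)}\gamma=\frac{1+\alpha^2P(\alpha)}{1+\alpha^2\psi'(1-\alpha)},\qquad
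P(\alpha)=\sum_{i\ge1}\frac{\vartheta_iU_i}{i(i+1)},
$$
and (\ref{bounds}) follows, since $U_i>0$ and $\psi'$ is positive and decreasing.

Each $T_i$ is convex on $(0,1)$, being a product of positive decreasing affine functions. So $P$ is nonincreasing, while $\psi'(1-\alpha)$ is increasing and larger than $P$. Hence
$$
\frac d{d\alpha}\ln(1+\alpha^2P)\le\frac{2\alpha P}{1+\alpha^2P}
<\frac{2\alpha\psi'(1-\alpha)}{1+\alpha^2\psi'(1-\alpha)}\le\frac d{d\alpha}\ln\sigma^2 .
$$
Thus $\beta/\gamma$ has positive derivative in $\gamma$, and so does $\beta$. By (\ref{bounds}), $\beta\to0$ as $\gamma\to1$ and $\beta/\gamma\to1$ as $\gamma\to\infty$. The last claim follows from the delta method.
\end{proof}

This bias does not come from the conditioning. Replacing $\ln k$ by $\ln(k/K)$ leaves $\hat\gamma$ unchanged, while by (\ref{cond}) the condition number of the new matrix converges to a finite constant.

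Discarding the small degrees does not help either. Dropping all $k<k_0$ changes $F(\phi)$ by $O(k_0\ln^3N)$, so the three theorems still hold if $k_0=o(\sqrt K/\ln^3N)$. Keeping only the top of the range has a more drastic effect. Let $A_c$ be the least square matrix of the degrees in $[cn,n]$.

\begin{theorem}\label{th:tail}
Fix $0<c<1$. In both models, with probability tending to one,
$$
\cond(A_c)\ge\frac{4\ln^4(cn)}{\ln^2(1/c)}-3,
$$
and either $A_c$ is singular or the exponent fitted on $[cn,n]$ is exactly $0$.
\end{theorem}

\begin{proof}
On $[cn,n]$ we have $\ell\ge\ln(cn)$ and $v\le\frac14\ln^2(1/c)$, so the bound follows from (\ref{cond}) once $cn\ge1$. Since $N^\theta/n$ is bounded in probability, it remains to show, for each $\epsilon>0$, that with high probability no two nodes share a degree larger than $\epsilon N^\theta$. On that event all the ordinates $\ln h_k$ vanish.

In model (I), the expected number of such pairs is at most $N^2\sum_{k\ge\epsilon N^\theta}p_k^2=O(N^{-\theta})$.

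In model (PA), fix $J$ so large that (\ref{late}) and $\PP(Z_J<1/2)$ are as small as we wish. On $\{Z_J\ge1/2\}$ we have $M_J\to\infty$. By Lemma \ref{urn} and the law of large numbers, the conditional law of $(D_j/M_J)_{j\le J}$ given $\F_J$ then converges to that of $(B_j\prod_{j<i\le J}(1-B_i))_{j\le J}$, with independent Beta variables $B_2,\dots,B_J$ and $B_1=1$. These coordinates are almost surely distinct, so $D_1,\dots,D_J$ are distinct on that event with probability tending to one.
\end{proof}

\subsection{Proof of the Limit Theorem}\label{sec:proof}

We prove here Theorem \ref{th:counts}. Let $L(x)=1+\ln^2x$ and $\hat L(x)=L(x)\min(1,x^\gamma)$. Each $\phi\in\mathcal V$ satisfies
\begin{equation}\label{phi}
|\nabla\phi(x,h)|\le\frac{CL(x)}{1+h},\qquad|\phi(x,h)|+x|\partial_x\phi(x,h)|\le CL(x)\ln(1+h).
\end{equation}
In particular $|g|\le C\hat L$. When a degree $k$ is under discussion, $x$ stands for $k/K$ unless stated otherwise.

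\medskip
\noindent{\it The centering.}
Suppose that $\lambda_k=x^{-\gamma}(1+O(1/k))$. We claim that
\begin{equation}\label{center}
\sum_{k\ge1}\E\phi(k/K,\Poi(\lambda_k))=K\,I(\phi)+O(\ln^4N).
\end{equation}
The derivative of $\E\phi(x,\Poi(\lambda))$ in $\lambda$ is $\E\nabla\phi(x,\Poi(\lambda))=O(L(x)\min(1,1/\lambda))$. So replacing $\lambda_k$ by $x^{-\gamma}$ changes the $k$-th term by $O(L(x)\min(1,x^{-\gamma})/k)$, except for a bounded number of initial terms, each of size $O(\ln^3N)$. The total change is $O(\ln^3N)$.

Next, $\Phi(x)=\E\phi(x,\Pi_x)$ satisfies $|\Phi|+x|\Phi'|\le CL(x)\ln(1+x^{-\gamma})$. Hence $\sum_k\Phi(k/K)$ differs from $K\int_0^\infty\Phi$ by at most $\int_{1/K}^\infty|\Phi'|+K\int_0^{1/K}|\Phi|=O(\ln^4N)$. This proves (\ref{center}).

\medskip
\noindent{\it Model (I).}
Take first a sample of random size $N'\sim\Poi(N)$, with the same $K$. The counts are then independent Poisson variables of means $Np_k$. The second and fourth central moments of $\ln^+\Poi(\lambda)$ and of $\one_{\Poi(\lambda)\ge1}$ are $O(\min(1,\lambda))$. So the variances of the terms of $F(\phi)$ add up to $K(V(\phi)+o(1))$, by dominated convergence, and their fourth central moments add up to $O(K)$. Lyapunov's theorem and (\ref{center}) give the result for this sample, and clearly $V(\phi)>0$.

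By (\ref{phi}), adding one node to a sample of size $i\ge N/2$ changes $F(\phi)$ in $L^1$ by at most
$$
C\sum_kp_kL(x)\,\E\frac1{1+\mathrm{Bin}(i,p_k)}\le C\sum_kL(x)\min(p_k,1/N)=O(K/N).
$$
Passing from $N'$ to $N$ therefore changes $F(\phi)$ by $O_P(K/\sqrt N)=o_P(\sqrt K)$.

\medskip
We now consider model (PA). The plan is to replace independent approximations of the degrees by the true degrees, one at a time, and to write the total change as a martingale plus a negligible error. We will use two classical results.

(a) A sum of independent Bernoulli variables is within total variation distance $\max_iq_i$ of the Poisson law with the same mean, where the $q_i$ are the success probabilities \cite{BH}.

(b) If, in an array of martingale differences, the sum of the conditional variances converges in probability to a constant $V$ and the sum of the fourth moments tends to $0$, then the row sums converge in distribution to $\mathcal N(0,V)$ \cite[Ch.~3]{HH}.

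\medskip
\noindent{\it Step 1: reference laws.}
Let $u_j=(N/j)^\theta-1$, and let $q_{j,t}$ be the law of $m+\Poi(tGu_j)$. Explicitly,
\begin{equation}\label{nb}
q_{j,t}(m+y)=\frac{\Gamma(a+y)}{\Gamma(a)\,y!}\,\frac{(tu_j)^y}{(1+tu_j)^{a+y}},\qquad y\ge0 .
\end{equation}
We write $q_j$, $q_j^-$, $q_j^+$ for $t=1,\frac12,2$, and
$$
\dot q_j(k)=\partial_tq_{j,t}(k)\big|_{t=1}=q_j(k)\,\frac{k-m-au_j}{1+u_j}.
$$
From now on $k\ge m$. As a function of a real variable $j\in(0,N]$, $q_{j,t}(k)$ is unimodal and bounded by $C/k$. So its sum over $j$ differs from its integral by $O(1/k)$.

Under the change of variable $u=u_j$ we have $|dj|=N(\gamma-1)(1+u)^{-\gamma}du$. For $t=1$ the integral is a Beta integral, equal to
$$
\lambda_k=NR\,\frac{\Gamma(k+\delta)}{\Gamma(k+\delta+\gamma)}=x^{-\gamma}(1+O(1/k)).
$$
For $t=\frac12,2$, rescaling $u$ shows that the integral is comparable to $\lambda_k$. Hence
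\begin{equation}\label{sums}
q_{j,t}(k)\le\frac Ck,\qquad\sum_jq_j(k)=\lambda_k+O(1/k),\qquad
\frac{x^{-\gamma}}C-\frac Ck\le\sum_jq_j^\pm(k)\le Cx^{-\gamma}+\frac Ck .
\end{equation}

For $|\xi|\le1/2$ the following pointwise inequalities hold:
\begin{equation}\label{taylor}
\begin{gathered}
q_j^-/C\le q_{j,1+\xi}\le Cq_j^+,\qquad|\dot q_j|\le Cq_j^+,\\
|q_{j,1+\xi}-q_j|\le C|\xi|q_j^+,\qquad|q_{j,1+\xi}-q_j-\xi\dot q_j|\le C\xi^2q_j^+ .
\end{gathered}
\end{equation}
Indeed, the density of $tG$ is $t^{-a}z^{a-1}e^{-z/t}/\Gamma(a)$. For $\frac12\le t\le\frac32$ it is at least a constant times the density of $G/2$. Together with its first two derivatives in $t$, it is at most a constant times the density of $2G$. These bounds are preserved by mixing Poisson laws.

Finally, $\hat L(x)\le C\min(x^{(\gamma-1)/4},x^{\gamma-1})$. The $r$-th moment of $q_j^+$ is $O((N/j)^{r\theta})$ for each $r>0$, and $(N/j)^\theta=K(Rj/K)^{-\theta}$. So, with $\eta(s)=\min(s^{-1/4},s^{-1})$,
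\begin{equation}\label{env}
\sum_kq_j^+(k)\hat L(k/K)^4\le C\eta(j/K)^4,\qquad\E\hat L(X_s)^4\le C\eta(s)^4 .
\end{equation}

\medskip
\noindent{\it Step 2: coupling.}
For $2\le j<N$ let $\xi_j=M_j/(b_ju_j)-1$. Lemma \ref{urn} gives
\begin{equation}\label{xi}
\xi_j=\frac{Z_j-1+O((1+Z_j)/j)}{1-(j/N)^\theta},\qquad
\E\xi_j^2\le C\varepsilon_j,\qquad\varepsilon_j=\frac1j+\frac1{N-j}.
\end{equation}
Put $\tilde\xi_j=\xi_j\one_{|\xi_j|\le1/2}$, with $\tilde\xi_1=\tilde\xi_N=0$ and $\varepsilon_1=\varepsilon_N=1$, and let $Q_j=q_{j,1+\tilde\xi_j}$.

By (a), replacing the binomial variable of Lemma \ref{urn} by $\Poi(M_jB_j)$ costs at most $\E B_j\le C/j$ in total variation. If $b_j\ge2$, the ratio of the density of $b_jB_j$ to that of $G$ at a point $z$ is at most $(1+C/b_j)e^{z/b_j}$. So these two laws are also at distance $O(1/j)$. Thus the conditional law of $D_j$ is within $C/j$ of $q_{j,1+\xi_j}$.

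Using an independent uniform variable for each $j$, we can therefore construct variables $\tilde D_j$ with conditional law $Q_j$ given $\F_j$ and
$$
\PP(\tilde D_j\ne D_j)\le C\varepsilon_j .
$$
Here $\F_j$ is enlarged by the uniform variables of index larger than $j$, which does not affect Lemma \ref{urn}.

No degree exceeds $mN$, so we set $\phi_k=\phi(k/K,\cdot)$ for $k\le mN$ and $\phi_k=0$ otherwise. Then $|\nabla\phi_k|\le C\ln^2N$. Let $\tilde F$ be the sum of the $\phi_k$ evaluated at the counts of the $\tilde D_j$. Since $\sum_j\varepsilon_j=O(\ln N)$,
\begin{equation}\label{couple}
\E|F(\phi)-\tilde F|=O(\ln^3N).
\end{equation}

\medskip
\noindent{\it Step 3: interpolation.}
Let $D_j'$ be independent variables with laws $q_j$, independent of everything else. Put $H_j(k)=\#\{i>j:\tilde D_i=k\}$, $H_j'(k)=\#\{i\le j:D_i'=k\}$, and
$$
\Psi_j=\sum_k\E\big[\phi_k(H_j(k)+H_j'(k))\,\big|\,\F_j\big],\qquad
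\Delta_j(k)=\E\big[\nabla\phi_k(H_j(k)+H_{j-1}'(k))\,\big|\,\F_j\big].
$$
Then $\Psi_0=\tilde F$ and
\begin{equation}\label{tele}
\Psi_{j-1}-\Psi_j=\Delta_j(\tilde D_j)-\sum_kq_j(k)\Delta_j(k).
\end{equation}

By (a) and (\ref{sums}), $H_N'(k)$ is within distance $C/k$ of $\Poi(\lambda_k)$. We have $|\phi_k|\le C\ln^3N$ on $[0,3N]$, and larger values of the Poisson variable contribute an exponentially small amount. The terms $k>mN$ of (\ref{center}) add up to $O(N^{2-\gamma}\ln^2N)=o(1)$. Consequently
\begin{equation}\label{psiN}
\Psi_N=K\,I(\phi)+O(\ln^4N).
\end{equation}

We claim that $\|\Delta_j(k)\|_4\le C\hat L(k/K)$. For $k>K$ this is immediate from (\ref{phi}). For $k\le K$ let $H=H_j(k)+H'_{j-1}(k)$. Successive conditioning, with (\ref{taylor}) and (\ref{sums}), gives a constant $c_0>0$ such that
$$
\E2^{-H}\le\exp\Big(-\frac1C\sum_{i\ne j}q_i^-(k)\Big)\le Ce^{-c_0x^{-\gamma}}.
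$$
Hence $\PP(H\le c_0x^{-\gamma})\le C\exp(-(1-\ln2)c_0x^{-\gamma})$, and so $\|1/(1+H)\|_4\le Cx^\gamma$. The claim follows from (\ref{phi}) and Jensen's inequality. With (\ref{taylor}) and (\ref{env}) it yields
\begin{equation}\label{L4}
\|\Delta_j(\tilde D_j)\|_4+\Big\|\sum_kq_j^+(k)|\Delta_j(k)|\Big\|_4\le C\eta(j/K).
\end{equation}

\medskip
\noindent{\it Step 4: local limits.}
Fix $s>0$ and distinct $x,x'>0$, and take $j=\lceil sK\rceil$, $k=\lceil xK\rceil$, $k'=\lceil x'K\rceil$. Let $\rho_s$ be the density of $X_s$. From (\ref{nb}),
$$
Kq_j(k)\to\rho_s(x),\qquad Kq_j^+(k)\le C_s(1+x^{a-1})e^{-x/C_s}.
$$
Since $\E G^{\gamma-1}=R/(\gamma-1)$, we have $\int_0^\infty\rho_t(x)\,dt=x^{-\gamma}$. By bounded convergence and (\ref{sums}),
$$
\sum_{i<j}q_i(k)\to\lambda^<=\int_0^s\rho_t(x)\,dt,\qquad
\sum_{i>j}q_i(k)\to\lambda^>=\int_s^\infty\rho_t(x)\,dt .
$$
In particular $H'_{j-1}(k)\Rightarrow\Poi(\lambda^<)$. Moreover,
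$$
\E\sum_{i>j}|Q_i(k)-q_i(k)|\le C\sum_{i>j}\varepsilon_i^{1/2}q_i^+(k)\to0,
$$
because $\varepsilon_i=O(1/K)$ for $j<i\le N/2$, while for $i>N/2$ we have $u_i\le1$ and $q_i^+(k)$ is exponentially small in $K$.

For $z,z'\in[0,1]$, successive conditioning gives
$$
\E\,\frac{(1-z)^{H_j(k)}(1-z')^{H_j(k')}}{\prod_{i>j}\big(1-zQ_i(k)-z'Q_i(k')\big)}=1 .
$$
By (\ref{sums}) and (\ref{taylor}), the denominator is bounded away from zero. It converges in probability to $\exp(-z\lambda^>(x)-z'\lambda^>(x'))$. So $H_j(k)$ and $H_j(k')$ converge jointly to independent Poisson variables.

It follows that the bounded variables $\Delta_j(k)$ and $\Delta_j(k')$ converge jointly in distribution to independent variables $\Delta_{s,x}$ and $\Delta_{s,x'}$. Here
$$
\Delta_{s,x}=\E[\nabla\phi(x,\Pi^>+\Pi^<)\,|\,\Pi^>],\qquad\E\Delta_{s,x}=g(x),
$$
with $\Pi^>$, $\Pi^<$ independent Poisson variables of means $\lambda^>$, $\lambda^<$. For a polynomial $p$ and $l=0,1,2$, computing the first two moments by dominated convergence gives
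\begin{equation}\label{lln}
\sum_kq_j(k)\,p(k/K)\,\Delta_j(k)^l\to\int_0^\infty\rho_s(x)\,p(x)\,\E\Delta_{s,x}^l\,dx\qquad\text{in }L^2 .
\end{equation}
In particular,
\begin{equation}\label{d}
d_j:=\sum_k\dot q_j(k)\Delta_j(k)\to d(s):=\E[(G-a)g(X_s)]\qquad\text{in }L^2 .
\end{equation}
The function $d$ is continuous, and $|d|+|\bar g|\le C\eta$ by (\ref{env}).

\medskip
\noindent{\it Step 5: the drift.}
Summing (\ref{tele}) and using (\ref{taylor}), we obtain
$$
\tilde F-\Psi_N=\sum_j\big(\Delta_j(\tilde D_j)-\E[\Delta_j(\tilde D_j)|\F_j]\big)
+\sum_j\tilde\xi_jd_j+O\Big(\ln^2N\sum_j\tilde\xi_j^2\Big).
$$
The last term is $O_P(\ln^3N)$. We claim that
$$
\sum_j\E\big|\tilde\xi_jd_j-(Z_j-1)\,d(j/K)\big|=o(\sqrt K).
$$
By the Cauchy--Schwarz inequality and (\ref{L4}), the $j$-th term is at most $C\varepsilon_j^{1/2}\eta(j/K)$. So the indices $j>N/2$ contribute $O(K/\sqrt N)=o(\sqrt K)$.

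For $j=\lceil sK\rceil$ the term is $o(K^{-1/2})$. This follows from (\ref{d}), (\ref{xi}) and the bound $\E|\xi_j-\tilde\xi_j|\le2\E\xi_j^2$. Since $s^{-1/2}\eta(s)$ is integrable, dominated convergence handles the indices $j\le N/2$ and proves the claim.

We substitute $Z_j-1=\sum_{i>j}\zeta_i$ and exchange the sums. With (\ref{couple}) and (\ref{psiN}), we arrive at
$$
F(\phi)-K\,I(\phi)=\sum_j\chi_j+o_P(\sqrt K),\qquad
\chi_j=\Delta_j(\tilde D_j)-\E[\Delta_j(\tilde D_j)|\F_j]+\zeta_j\sum_{i<j}d(i/K).
$$
The $\chi_j$ are martingale differences as $j$ decreases.

\medskip
\noindent{\it Step 6: the Gaussian limit.}
Let $\eta_1(s)=s^{-1}\int_0^s\eta$. This function is decreasing, square integrable, and $O(s^{-1/4})$. By (\ref{L4}) and Lemma \ref{urn}, $\|\chi_j\|_4\le C\eta_1(j/K)$. Hence $\sum_j\E\chi_j^4=O(K\ln N)=o(K^2)$.

Take $j=\lceil sK\rceil$ and put $\tau(s)=-(\omega s)^{-1}\int_0^sd$. Since $w_{j-1}\sim\omega sK^2(Rs)^{-\theta}$, formula (\ref{zeta}) gives
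$$
\zeta_j\sum_{i<j}d(i/K)=(\tau(s)+o(1))\,(Rs)^\theta\,\frac{D_j-\E[D_j|\F_j]}K .
$$
The variables $D_j/K$ and $\tilde D_j/K$ are bounded in $L^4$ and differ with probability $O(1/K)$. So, up to $o(1)$ in $L^1$, $\E[\chi_j^2|\F_j]$ is the conditional variance of
$$
\Delta_j(\tilde D_j)+\tau(s)(Rs)^\theta\tilde D_j/K .
$$
In this variance we may replace $Q_j$ by $q_j$, by (\ref{taylor}), the $L^4$ bounds, and the fact that $\tilde\xi_j$ is bounded and tends to $0$ in probability. Then (\ref{lln}) shows that $\E[\chi_j^2|\F_j]$ converges in $L^1$ to
$$
V_s=\int_0^\infty\rho_s(x)\Var\Delta_{s,x}\,dx+\Var\big(g(X_s)+\tau(s)G\big).
$$
By dominated convergence, $K^{-1}\sum_j\E[\chi_j^2|\F_j]\to\int_0^\infty V_s\,ds<\infty$ in $L^1$. Result (b) gives the Gaussian limit with this variance.

\medskip
\noindent{\it Step 7: the variance.}
Expanding $V_s$,
$$
V_s=\int_0^\infty\rho_s(x)\,\E\Delta_{s,x}^2\,dx-\bar g(s)^2+2\tau(s)d(s)+a\tau(s)^2 .
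$$
Let $\mathcal P$ be a Poisson process of rate one, and consider the martingale $t\mapsto\E[\phi(x,\mathcal P(x^{-\gamma}))|\mathcal P(t)]$ on $[0,x^{-\gamma}]$. A jump of $\mathcal P$ at time $t=\lambda^>$ changes it by an amount distributed as $\Delta_{s,x}$, and $|dt|=\rho_s(x)\,ds$. The isometry for Poisson integrals gives
$$
\int_0^\infty\rho_s(x)\,\E\Delta_{s,x}^2\,ds=\Var\phi(x,\Pi_x).
$$

For the remaining terms, an integration by parts shows that
\begin{equation}\label{parts}
2\int_0^\infty f\,(sf)'\,ds=\int_0^\infty f^2\,ds
\end{equation}
for $C^1$ functions $f=O(\eta_1)$. Since $d=-\omega(s\tau)'$ and $a-\omega=-m$, we get $\int(2\tau d+a\tau^2)=-m\int\tau^2$.

Differentiating $\rho_s$ in $s$ gives $s\bar g'(s)=-\theta d(s)$. As $\omega\theta=m$, this implies $m\tau=\bar g-f$ with $f(s)=s^{-1}\int_0^s\bar g$. Here $\bar g=(sf)'$, so (\ref{parts}) gives $\int(\bar g-f)^2=\int\bar g^2$. Thus $m\int\tau^2=m^{-1}\int\bar g^2$, which proves (\ref{V}).

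Finally, the first expression for $V_s$ shows that
$$
V(\phi)\ge\int_0^\infty\big(\Var\phi(x,\Pi_x)-x^{-\gamma}g(x)^2\big)\,dx .
$$
Since $\operatorname{Cov}(\phi(x,\Pi_x),\Pi_x)=x^{-\gamma}g(x)$, the Cauchy--Schwarz inequality shows that the integrand is positive unless $\phi(x,\cdot)$ is affine. For a nonzero $\phi\in\mathcal V$ this happens for at most finitely many $x$. Hence $V(\phi)>0$, and the proof is complete. $\hfill\Box$

\subsection{Numerical Values}

In this section we evaluate our formulas and compare them with published simulations. No new simulations were performed.

For the Barab\'asi--Albert tree, $\mu\approx-0.5606$ and $\sigma^2\approx1.3404$, so that $\cond(A)/\ln^4n$ tends to about $0.147$. Table \ref{tab:1} shows $\kappa_N$ next to the mean condition numbers reported in \cite{AGP}. The formula has no fitted parameter, and the relative gap decreases from $20\%$ to $4\%$ as $N$ grows.

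\begin{table}[h]
\caption{Condition numbers for $m=1$, $\delta=0$}\label{tab:1}
\begin{tabular}{ccc}
\hline\noalign{\smallskip}
Nodes&\quad$\kappa_N$\quad&Mean reported in \cite{AGP}\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$10^4$&$91.1$&$113.7$\\
$10^5$&$196.7$&$223.5$\\
$10^6$&$380.7$&$409.0$\\
$10^7$&$676.5$&$703.8$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

For the exponent, the bounds (\ref{bounds}) give
$$
2.34<\beta(3)<2.38,\qquad1.68<\beta(2.5)<1.72 .
$$
So for $\gamma=2.5$ the limiting bias lies between $31\%$ and $33\%$. The experiment of \cite{GMY} used $N=10^4$, for which $K$ is only about $35$, and found a bias of $36\%$ (mean $1.590$, standard deviation $0.184$).

\section{Conclusions}

We have found the condition number of the least square matrix, and the limit of the fitted exponent, for preferential attachment graphs and for independent power law degrees. Both limits depend only on the tail of the degree distribution, while the Gaussian fluctuations around them depend on the model. The matrix is ill conditioned, as argued in \cite{AGP}, but a change of scale removes the ill conditioning and leaves the error. The error comes from the degrees of order $N^{1/\gamma}$, where the counts are small and the empty ones are left out of the fit.

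The bias does not decrease to zero with the size of the network, and it is removed asymptotically by inverting $\beta$. The corrected estimator converges only at rate $N^{-1/(2\gamma)}$, so it is mainly useful for reinterpreting exponents already obtained by least squares. Our results concern the unbinned histogram, and we have not treated logarithmic bins.

\end{document}
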